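# Time-reversal breaking of $d$-orbital bosons in optical lattices beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in the $d$ bands of a square optical lattice have been predicted, at mean-field level, to form a vortex lattice that breaks time-reversal symmetry. We prove that this symmetry is broken in the full quantum three-orbital model in the thermodynamic limit. The result holds at every sufficiently large fixed filling, for all ground states and for Gibbs states up to a temperature proportional to the filling. The order parameter comes arbitrarily close to its mean-field value. We also minimise the three-orbital mean-field energy exactly. This gives the range of validity of the known two-orbital state and, for harmonic orbitals, a first-order transition to a checkerboard of doubly quantised vortices. The proof of quantum order needs no gap, reflection positivity or sign-free path integral. It also establishes the staggered $p_x\pm ip_y$ order of $p$-band bosons.

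## I. Introduction

Atoms in the excited bands of an optical lattice carry an orbital degree of freedom, and repulsive interactions favour complex superpositions of the orbitals [1]. For the $p$ bands this leads to a lattice of vortices with broken time-reversal symmetry [2], for which there is experimental evidence [3]. After the $d$ bands had been populated with high fidelity [4], Pinheiro, Martikainen and Larson [5] predicted a related state with two vortex/anti-vortex pairs on each site. They derived it from a coherent-state ansatz for two of the three orbitals, and treated the third orbital numerically.

Whether such order survives fluctuations on all length scales is a separate question. For the $p$ bands it has been studied by quantum Monte Carlo [6] and by classical Monte Carlo for a phase-only model [7]. We know of no proof in the superfluid regime of either the $p$ or the $d$ bands, and the available rigorous methods do not apply directly:

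- Quantum Pirogov–Sinai theory [8] perturbs around gapped classical states.
- The semiclassical theory of Ref. [9] requires reflection positivity, which is not known for soft-core bosons.
- The quantum Peierls argument of Yin and Lucas [10] allows gapless spectra, but starts from a commuting Hamiltonian. They single out superfluids as lying outside that setting.
- The recent proof of Néel order by Mishra and Senthilkumar [11] uses local measurements in place of reflection positivity of the Hamiltonian. It relies on properties of the half-filled Hubbard model.

Two features make the present problem difficult. The condensate phase is a soft mode, and time reversal is antiunitary, so it cannot be applied to one part of an entangled system.

Here we overcome both difficulties and prove long-range chiral order in the quantum model (Theorem 2). As input we solve the three-orbital mean-field problem exactly (Theorem 1). The derivations are given in the Appendices.

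## II. $d$-band bosons

### A. Many-body Hamiltonian

Let $w_1,w_2,w_3$ be the real Wannier functions of the $d_{x^2}$, $d_{y^2}$ and $d_{xy}$ orbitals on the lattice $\Lambda=\{1,\dots,L\}^2$. The $d_{xy}$ tunneling amplitude is negative. We absorb its sign by $\hat d_{3i}\to(-1)^{i_x+i_y}\hat d_{3i}$, which leaves the interaction unchanged. The tight-binding Hamiltonian is then

$$
\hat H=\sum_{\langle ij\rangle,a}t^a_{ij}(\hat d_{ai}-\hat d_{aj})^\dagger(\hat d_{ai}-\hat d_{aj})
+\sum_i\Big[-\mu\hat n_i+\Delta\hat n_{3i}+\frac{g}{2N}\int\hat\Psi_i^{\dagger2}\hat\Psi_i^2\,d\mathbf x\Big].\tag{1}
$$

Here $\hat\Psi_i=\sum_aw_a(\mathbf x)\hat d_{ai}$, and the amplitudes $t^a_{ij}$ take the positive values $t_\parallel,t_\perp,|t^p|$. The chemical potential $\mu>0$ is measured from the bottom of the two lower bands, and $\Delta$ is the offset of the $d_{xy}$ band minimum. We use the Neumann boundary condition implied by Eq. (1).

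Writing the coupling as $g/N$ makes the filling proportional to $N$. The parameter $N$ stays fixed as $L\to\infty$.

In the bulk, Eq. (1) is the model of Ref. [5], with all contact terms kept. (It gives $\hat d_3^{\dagger2}\hat d_1\hat d_2$ the coefficient $U_{pxy}$, where $U_{px}/2$ is printed in Ref. [5].)

Besides $U(1)$, the Hamiltonian has the onsite symmetry group $\Gamma=\{1,\Theta,P,\Theta P\}$. Time reversal $\Theta$ is complex conjugation in the Fock basis, and $P$ changes the sign of $\hat d_3$. The order parameter is

$$
\hat{\mathbf X}=\frac1{N|\Lambda|}\sum_i\hat{\boldsymbol\chi}_i,\qquad
\hat{\boldsymbol\chi}_i=-\mathrm i\,\hat{\mathbf d}_i^\dagger\times\hat{\mathbf d}_i .\tag{2}
$$

It is odd under $\Theta$. In the original gauge its third component is uniform and the other two are staggered.

### B. Coherent states and mean-field energy

Define coherent states by $\hat d_{ai}|z\rangle=\sqrt N z_{ai}|z\rangle$. They resolve the identity with the measure $d\nu=\prod_{a,i}(N/\pi)\,d^2z_{ai}$. Up to a constant, $\langle z|\hat H|z\rangle/N$ equals

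$$
h(z)=\sum_{\langle ij\rangle,a}t^a_{ij}|z_{ai}-z_{aj}|^2+\sum_iv(z_i),\tag{3}
$$

where

$$
v(z)=-\mu|z|^2+\Delta|z_3|^2+\frac g2\int\Big|\sum_az_aw_a\Big|^4d\mathbf x-v_0
$$

and $v_0$ is chosen so that $\min v=0$. The minimisers of $h$ are therefore exactly the constant configurations with value in $Z=\{v=0\}$.

Any quantum state $\rho$ defines the Husimi probability measure $\langle z|\rho|z\rangle\,d\nu$, whose expectation we denote by $\mathbb E$. Anti-normal ordering gives the exact identities

$$
\frac{\langle\hat H\rangle}{N}=\mathbb E\Big[h(z)+\frac1N\sum_iv_1(z_i)\Big]+\text{const},\qquad
\langle\hat{\boldsymbol\chi}_i\rangle=N\,\mathbb E\,\boldsymbol\chi(z_i).\tag{4}
$$

Here $\boldsymbol\chi(z)=2\,\mathrm{Re}\,z\times\mathrm{Im}\,z$. The function $v_1$ is $-\sum_a\partial_{z_a}\partial_{\bar z_a}$ applied to the quartic part of $v$. It is a $\Gamma$-invariant quadratic form that does not depend on $N$.

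## III. Phase diagram

### A. Onsite states

In this subsection we use the orbitals $w_\pm=(w_1\pm w_2)/\sqrt2$ and $w_3$. Put $G_{ab}=g\int w_a^2w_b^2$. In terms of the couplings of Ref. [5], multiplied by $N$,

$$
G_{\pm\pm}=\tfrac12(U+3U_{xy}\pm4U_{xxy}),\quad G_{+-}=\tfrac12(U-U_{xy}),\quad G_{\pm3}=U_{px}\pm U_{pxy},\quad G_{33}=U_p .
$$

Define

$$
m=G^{-1}(\mu,\mu,\mu-\Delta)^{T},\qquad K_{ab}=(G^{-1})_{ab}+\frac{1-\delta_{ab}}{2G_{ab}} .
$$

We assume throughout that $G$ is positive definite and that

$$
|U_{xxy}|<U_{xy},\qquad K_{+-}^2<K_{++}K_{--},\qquad m_\pm>0 .\tag{5}
$$

These conditions hold for both parameter sets considered below.

The onsite energy depends only on the real matrix $n_{ab}=\mathrm{Re}(\bar z_az_b)$. We say that **condition (O)** holds if $Z$ is the orbit under $U(1)$ and $\Gamma$ of a single vector $\zeta$ with $\boldsymbol\chi(\zeta)\neq0$.

**Theorem 1.** *If $m_3\le0$, condition (O) holds and the minimising orbital is proportional to*

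$$
e^{\pm\mathrm i\varphi_0}w_1+w_2,\qquad\cos\varphi_0=-U_{xxy}/U_{xy}.\tag{6}
$$

*If $m_3>0$, let $q$ maximise*

$$
f(q)=\sum_{a,b}\frac{K_{ab}\,q_aq_b}{m_am_b}\quad\text{over}\quad q_a\ge0,\ \sum_aq_a=1 .
$$

*Put $u_a=q_a/m_a$ and $x_a=\pm\sqrt{u_a}$. The minimisers of $v$ are exactly the vectors with*

$$
n_{aa}=m_a-\frac{(G^{-1}u)_a}{f(q)},\qquad n_{ab}=-\frac{x_ax_b}{2G_{ab}f(q)}\quad(a\ne b)\tag{7}
$$

*for some such $q$ and $x$. Every maximiser has $q_+q_-=0$. If the maximiser is unique, condition (O) holds.*

It thus suffices to maximise a quadratic function on two line segments. Condition (O) can fail only where inequivalent states have equal energy.

#### 1. Moderate atomic densities

The vertex $q_3=1$ again gives Eq. (6), the two-orbital state of Ref. [5]. For $m_3>0$ this vertex is the unique maximiser if and only if

$$
m_3\sqrt{K_{aa}}<m_a\sqrt{K_{33}}\quad\text{and}\quad m_3K_{a3}\le m_aK_{33}\qquad\text{for }a=\pm .\tag{8}
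$$

In this range the mean-field $d_{xy}$ population is exactly zero. The boundary does not involve the tunneling amplitudes, except through the definitions of $\mu$ and $\Delta$.

#### 2. High atomic densities

The other possible maximisers give the following orbitals, with real coefficients $\alpha_a$.

| Maximiser | Onsite orbital |
|---|---|
| $q_+=1$ | $\alpha_-w_-+\mathrm i\alpha_3w_3$ |
| $q_-=1$ | $\alpha_+w_++\mathrm i\alpha_3w_3$ |
| $q_\pm,\,q_3>0$ | $\alpha_\mp w_\mp+\mathrm i(\alpha_\pm w_\pm+\alpha_3w_3)$ |

As a first example take harmonic orbitals, keeping $\Delta>0$ as a parameter. The overlaps are $(U,U_{xy},U_{xxy},U_p,U_{px},U_{pxy})\propto(41,9,-1,36,14,2)$, so that

$$
G\propto\begin{pmatrix}8&4&4\\4&9&3\\4&3&9\end{pmatrix},\qquad
K\propto\begin{pmatrix}9&3&3\\3&7&7\\3&7&7\end{pmatrix},\qquad
m\propto\begin{pmatrix}3\mu+3\Delta\\3\mu+\Delta\\3\mu-7\Delta\end{pmatrix}.
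$$

Here $f$ is convex and $m_3<m_-$, so only the values $9/m_+^2$ and $7/m_3^2$ compete. There is a single first-order transition, at

$$
\mu_c=(14+5\sqrt7)\,\Delta .\tag{9}
$$

Above $\mu_c$ the maximiser is $q_+=1$. Each site then carries a doubly quantised vortex $d_{x^2-y^2}\pm\mathrm id_{xy}$, whose sign alternates between neighbouring sites.

As a second example take the ratios quoted in Ref. [5] for lattice depth $V=40$. They give

$$
(K_{++},K_{--},K_{33},K_{+-},K_{+3},K_{-3})\propto(0.666,\,0.510,\,0.394,\,0.061,\,0.253,\,0.512),
$$

$$
m\propto(0.212\mu+0.169\Delta,\ 0.185\mu+0.040\Delta,\ 0.185\mu-0.394\Delta).
$$

Condition (8) first fails at $\mu\approx10\Delta$, where the $d_{xy}$ orbital enters continuously along the edge $q_-,q_3>0$. This number is sensitive to the rounding of the quoted ratios.

### B. Order in the quantum lattice

Under condition (O), $Z$ consists of two or four disjoint circles

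$$
Z_\sigma=\{e^{\mathrm i\varphi}\gamma_\sigma\zeta\},\qquad\gamma_\sigma\in\Gamma .
$$

The label $\sigma$ specifies the orientation of the vortex pattern. By an *equilibrium state* we mean the Gibbs state if $T>0$, and any ground state if $T=0$.

**Theorem 2.** *Fix all parameters of Eq. (1) except $N$ and $L$, and assume (O). For every $\delta>0$ there are $N_0$, $L_0$ and $\tau_0>0$ such that the following hold for all $N\ge N_0$, $L\ge L_0$ and $0\le T\le\tau_0N$.*

*(a) In every equilibrium state, a single orientation prevails over the whole lattice:*

$$
\mathbb E\,\min_\sigma\frac1{|\Lambda|}\sum_i\mathrm{dist}(z_i,Z_\sigma)^2\le\delta .
$$

*(b) Every equilibrium state has long-range chiral order:*

$$
\langle\hat X_a^2\rangle\ge\chi_a(\zeta)^2-\delta,\qquad a=1,2,3 .
$$

*(c) Let $\mathbf e=\boldsymbol\chi(\zeta)/|\boldsymbol\chi(\zeta)|$ and $\lambda>0$. Every equilibrium state of $\hat H-\lambda\sum_i\mathbf e\cdot\hat{\boldsymbol\chi}_i$ satisfies*

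$$
\langle\mathbf e\cdot\hat{\mathbf X}\rangle_\lambda\ge|\boldsymbol\chi(\zeta)|-\delta-\frac{C}{\lambda|\Lambda|},
$$

*with $C$ independent of $N$, $L$, $T$ and $\lambda$.*

Taking $L\to\infty$ and then $\lambda\downarrow0$ in (c) shows that time reversal is spontaneously broken. For the state (6), $|\boldsymbol\chi(\zeta)|=|\zeta|^2\sin\varphi_0$.

The proof is a variational form of the Peierls argument [12]. We measure the field on a cluster of high-energy blocks and on its surroundings. We then discard the correlations between the regions that the cluster separates, after which each region can be time reversed on its own. The phases of these regions no longer match, but a phase mismatch can be repaired at an arbitrarily small cost per unit length. A domain wall has a nonzero cost per unit length, so its removal lowers the free energy. This bounds the mean cluster size, which in two dimensions is enough for long-range order.

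The same proof covers the $p$ bands. The substitutions $\hat d_{xi}\to(-1)^{i_x}\hat d_{xi}$ and $\hat d_{yi}\to(-1)^{i_y}\hat d_{yi}$ make all tunneling amplitudes positive. The onsite energy is

$$
-\mu(n_{xx}+n_{yy})+\tfrac U2(n_{xx}^2+n_{yy}^2)+U'(n_{xx}n_{yy}+2n_{xy}^2),
$$

where $0<U'<U$ by the Cauchy–Schwarz inequality. Its minimisers are proportional to $(1,\pm\mathrm i)$. Appendices B–D apply with two modes in place of three, so Theorem 2 holds for the staggered angular momentum.

## IV. Concluding remarks

We have shown that the time-reversal breaking predicted in Ref. [5] is a property of the exact many-body states. It occurs in every phase of the three-orbital mean-field diagram, away from coexistence points. It also persists at positive temperature, where true condensation is not expected in two dimensions.

The result has limits. We have not evaluated $N_0$ and $\tau_0$, and the proof will not give realistic values for them. It says nothing about fillings of a few atoms per site or about the Mott phases. We prove order in the chirality, not in the overall condensate phase. Finally, as in Ref. [5], decay out of the $d$ bands is neglected.

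## Appendix A: Minimisation of the onsite energy

Under the reflections $x\to-x$ and $x\leftrightarrow y$, the squares $w_a^2$ are invariant. The three products $w_aw_b$ with $a\ne b$ carry the three nontrivial characters. Hence

$$
g\int\Big|\sum_az_aw_a\Big|^4=\sum_{a,b}G_{ab}n_{aa}n_{bb}+4\sum_{a<b}G_{ab}n_{ab}^2\equiv\|n\|^2 .
$$

This is a Euclidean norm on real symmetric matrices, and

$$
v=\tfrac12\|n-n^0\|^2+\text{const},\qquad n^0=\mathrm{diag}(m).
$$

We have $n=\mathrm{Re}\,z\,\mathrm{Re}\,z^T+\mathrm{Im}\,z\,\mathrm{Im}\,z^T$. The allowed matrices are thus the positive semidefinite ones of rank at most two, which form the boundary of the positive cone. A matrix of rank two determines $(\mathrm{Re}\,z,\mathrm{Im}\,z)$ up to $O(2)$. It therefore fixes $z$ up to a phase and complex conjugation, and $\boldsymbol\chi(z)\ne0$.

**The case $m_3\le0$.** Minimise $v$ among the matrices $\mathrm{diag}(n_+,n_-,0)$. This gives

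$$
n_\pm=\mu\,\frac{G_{\mp\mp}-G_{+-}}{G_{++}G_{--}-G_{+-}^2},
$$

and both are positive because $|U_{xxy}|<U_{xy}$. The gradient of $v$ at this point is $\mathrm{diag}(0,0,-m_3/(G^{-1})_{33})$, which is positive semidefinite. By strict convexity the point is the unique minimiser on the whole cone. Since $(n_+-n_-)/(n_++n_-)=-U_{xxy}/U_{xy}$, we obtain Eq. (6).

**The case $m_3>0$.** Now $n^0$ lies inside the cone. The hyperplanes $x^Tnx=0$ cover the boundary and avoid the interior. The nearest boundary points are therefore the projections of $n^0$ onto the nearest of these hyperplanes.

With $u_a=x_a^2$, the functional $n\mapsto x^Tnx$ has squared dual norm

$$
u^TG^{-1}u+\sum_{a<b}\frac{u_au_b}{G_{ab}}=u^TKu .
$$

Normalise $x$ so that $m\cdot u=1$, and put $q_a=m_au_a$. The squared distance to the hyperplane is then $1/f(q)$, and the projection is Eq. (7).

Each minimiser has rank exactly two. Indeed, each of its null vectors gives a supporting hyperplane, at that point, of the largest ball about $n^0$ inside the cone. A ball has only one such hyperplane.

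By Eq. (5), $f$ is strictly convex along the direction $(1,-1,0)$, so $q_+q_-=0$ at any maximiser. If $q$ is unique, $x$ is then fixed up to an overall sign and the action of $P$. This proves (O) and Theorem 1.

Finally, write $f_{ab}=K_{ab}/(m_am_b)$. On the edge $q_a+q_3=1$,

$$
f-f_{33}=q_a\big[(f_{aa}-f_{33})q_a+2(f_{a3}-f_{33})(1-q_a)\big].
$$

This is negative for all $0<q_a\le1$ exactly when Eq. (8) holds.

## Appendix B: Trial states from a partial measurement

From here on, the constants $C,c>0$ depend only on the fixed parameters of the model.

Because $\|n\|$ is a norm, the onsite interaction is at least $c\,\hat n_i(\hat n_i-1)/N$. Equilibrium states therefore exist and have finite moments of the particle number. They minimise the free energy $F(\rho)=\mathrm{Tr}\,\rho\hat H-TS(\rho)$. We write $T=N\tau$ with $\tau\le1$, and put

$$
\theta=\frac1N+\tau+\tau\log\frac1\tau .
$$

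A *stopping set* is a measurable map $z\mapsto M(z)\subset\Lambda$ such that $M(\tilde z)=M(z)$ whenever $\tilde z$ agrees with $z$ on $M(z)$. The event $\{M=A\}$ then depends only on $z_A$. We call $o=(M,z_M)$ the *outcome*.

A measurable map $z\mapsto z'$ is *admissible* if it has two properties:

- For $i\in M$, $z_i'$ depends only on $o$, and $|z_i'|\le C(1+|z_i|)$.
- On each connected component $D$ of $\Lambda\setminus M$, $z_i'=\gamma_Dz_i$, where $\gamma_D\in\Gamma$ depends only on $o$.

**Lemma 1.** *Let $\rho$ be an equilibrium state and $z\mapsto z'$ an admissible map. There is a state $\rho'$ with $\mathrm{Tr}\,\rho'\hat{\boldsymbol\chi}_i=N\,\mathbb E\,\boldsymbol\chi(z_i')$ and*

$$
0\le\frac{F(\rho')-F(\rho)}N\le\mathbb E\,[h(z')-h(z)]+C\theta\,\mathbb E\sum_{i\in M}(1+|z_i|^2),\tag{B1}
$$

*where $\mathbb E$ refers to the Husimi measure of $\rho$.*

*Proof.* Write $\int do=\sum_A\int\mathbf 1[M=A]\,d\nu(z_A)$. For $o=(A,z_A)$, let $V_o$ be the isometry $\psi\mapsto|z_A\rangle\otimes\psi$ from the Fock space of $\Lambda\setminus A$ into that of $\Lambda$. The stopping property gives

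$$
\int V_oV_o^\dagger\,do=\int|z\rangle\langle z|\sum_A\mathbf 1[M(z)=A]\,d\nu=1 .
$$

Put $V_o^\dagger\rho V_o=p(o)\rho_o$ with $\mathrm{Tr}\,\rho_o=1$. Then $p$ is the probability density of the outcome. The Husimi measure of $\rho_o$ is the conditional law of the unmeasured variables.

Let $\omega_y$ be the single-site displaced thermal state with $N\tau$ thermal quanta per mode, centred at $z=y$. Its Husimi measure is Gaussian with variance $s=1/N+\tau$ per mode, and its entropy is at least $3\log(Ns)$. Define

$$
\rho'=\int p(o)\,\bigotimes_D\gamma_D(\rho_o|_D)\otimes\bigotimes_{i\in M}\omega_{z_i'}\;do .
$$

Each $\gamma_D$ acts on a reduced density matrix. It therefore produces a state of the same entropy, even when it is antiunitary, and it transforms the Husimi variables by $z\mapsto\gamma_Dz$.

*Energy.* No bond joins two different components $D$, so taking the product of marginals changes no term in Eq. (4). The energy of $\rho'$ is thus obtained by evaluating Eq. (4) at $z'$, with independent centred Gaussian noise added on $M$.

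The noise changes the mean of $h$ by at most $Cs\sum_{i\in M}(1+|z_i|^2)$. It leaves the mean of $\boldsymbol\chi$ unchanged. The term $v_1/N$ is unchanged outside $M$, and changes by at most $C(1+|z_i|^2)/N$ at each site of $M$.

*Entropy.* This step is needed only for $\tau>0$. Concavity and subadditivity of the entropy give

$$
S(\rho')\ge\mathbb E\big[S(\rho_o)+3|M|\log(Ns)\big].
$$

For the opposite bound we use the Berezin–Lieb argument [13]. Let $\eta(x)=-x\log x$. Jensen's inequality in an eigenbasis of $V_o^\dagger\rho V_o$ gives

$$
S(\rho)=\int\mathrm{Tr}\,V_o^\dagger\eta(\rho)V_o\,do\le\int\mathrm{Tr}\,\eta(V_o^\dagger\rho V_o)\,do=\mathbb E\,[S(\rho_o)-\log p(o)] .
$$

The function $p_0(o)=\prod_{i\in M}N^{-3}e^{-|z_i|^2}$ is also a probability density, namely that of the outcome for independent Gaussian $z_i$. Hence $-\mathbb E\log p\le-\mathbb E\log p_0$. Using $s\ge\tau$, we find

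$$
S(\rho)-S(\rho')\le\mathbb E\sum_{i\in M}\Big(3\log\frac1\tau+|z_i|^2\Big).
$$

The energy and entropy bounds together give the upper bound in Eq. (B1). The lower bound holds because $\rho$ minimises $F$. ∎

## Appendix C: Removal of a domain wall

This Appendix concerns classical configurations only. Fix a small $\kappa>0$ and a large even integer $\ell$. Constants $C_\kappa$ may depend on $\kappa$, but no constant depends on $\ell$ or $L$.

### 1. Sites

Let $e_i$ be $v(z_i)$ plus half the energy of the bonds at $i$, and write $e(A)=\sum_{i\in A}e_i$, so that $h=e(\Lambda)$. Let $\phi_i\gamma_{\sigma_i}\zeta$, with $|\phi_i|=1$, be a point of $Z$ nearest to $z_i$. Ties are resolved by a fixed rule. We call $\sigma_i$ the *label* of the site.

The function $v$ is continuous, grows quartically and vanishes only on $Z$. Therefore

$$
|z|^4\le C(1+v(z)),\qquad\mathrm{dist}(z,Z)^2\le\kappa^2+C_\kappa v(z).\tag{C1}
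$$

For neighbours $i,j$ we also have

$$
\mathbf 1[\sigma_i\ne\sigma_j]+|\phi_i-\phi_j|^2\le C(e_i+e_j).\tag{C2}
$$

Indeed, if $e_i+e_j$ is below a small constant, both points lie close to the same circle, where the phase of the nearest point is Lipschitz. Otherwise the bound is trivial.

### 2. Blocks

Divide $\Lambda$ into an $L'\times L'$ array of rectangular blocks with sides between $\ell$ and $2\ell$. A block $B$ is *good* if $e(B)<\kappa\ell$, and *bad* otherwise.

By Eq. (C2), at most $C\kappa\ell$ rows and columns of a good block contain a change of label. For small $\kappa$ there are thus rows and columns with constant label. Since they intersect, they share one label $\sigma(B)$. A site with another label must lie in both an exceptional row and an exceptional column. We call such a site *wrong*. Each good block has at most $C\kappa^2\ell^2$ wrong sites.

The same argument, applied to their union, shows that good blocks sharing a side have the same label.

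Two blocks *touch* if they share a side or a corner. Paths of touching blocks define $*$-connectedness, and paths of blocks sharing sides define side-connectedness. We use two facts about a square array, both proved in Ref. [14]:

- **(T1)** If $\mathcal C$ is $*$-connected and $\mathcal D$ is a side-connected component of its complement, the blocks of $\mathcal D$ touching $\mathcal C$ form a side-connected set.
- **(T2)** If $\mathcal C$ is side-connected and $\mathcal D$ is a side-connected component of its complement, the blocks of $\mathcal D$ sharing a side with $\mathcal C$ form a $*$-connected set.

### 3. The modification

Fix a block $B_0$. Let $\mathcal C$ be the $*$-connected component of $B_0$ in the set consisting of $B_0$ and all bad blocks. Let $k$ be the number of bad blocks in $\mathcal C$.

The set $\partial\mathcal C$ of other blocks touching $\mathcal C$ has at most $8(k+1)$ members, all of them good. Let $M$ consist of the sites of $\mathcal C\cup\partial\mathcal C$ and their nearest neighbours. The values $z_M$ determine $e_i$ on $\mathcal C\cup\partial\mathcal C$, and hence determine $\mathcal C$. So $M$ is a stopping set.

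If $j=i$ or $j$ is a neighbour of $i$, then $|z_j|^2\le C(1+e_i)$. Consequently,

$$
\sum_{i\in M}(1+|z_i|^2)\le C\big[\ell^2(k+1)+e(\mathcal C)\big].\tag{C3}
$$

**Lemma 2.** *For small $\kappa$ and $\ell\ge\ell_0(\kappa)$, there is a family of admissible maps for $M$ whose average satisfies, for every $z$,*

$$
\overline{h(z')}\le h(z)-e(\mathcal C)+C\kappa^2\ell\,(k+1).\tag{C4}
$$

*Proof.* We first align the labels. Let $\mathcal D$ be a side-connected component of the complement of $\mathcal C$. By (T1), all blocks of $\partial\mathcal C$ in $\mathcal D$ have one label $\sigma$.

On $\mathcal D$ put $y_i=\gamma_\sigma z_i$. Put $\tilde\phi_i=\phi_i$ if $\gamma_\sigma$ is linear, and $\tilde\phi_i=\bar\phi_i$ if it is antilinear. All energies within $\mathcal D$ are unchanged. Since $\gamma_\sigma^2=1$, Eq. (C1) gives, for sites of $\partial\mathcal C$,

$$
|y_i-\tilde\phi_i\zeta|^2\le\kappa^2+C_\kappa e_i+C\,\mathbf 1[i\text{ is wrong}].\tag{C5}
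$$

Next we unwind the phase. Let $r_i$ be the distance from $i$ to the sites of $\mathcal C$ in the maximum norm. Sites with $1\le r_i\le\ell$ lie in $\partial\mathcal C$. Let $W=\lceil\kappa^{-2}\rceil$, and assume $\ell\ge2W+2$.

Choose $R$ uniformly from $\{\ell/2,\dots,\ell-1\}$. Independently, choose $\alpha$ uniformly from $[0,2\pi)$, and write $\tilde\phi_i=e^{\mathrm i\vartheta_i}$ with $\vartheta_i\in[\alpha,\alpha+2\pi)$. (Averaging over the branch cut is a device known from the lifting of circle-valued functions [15].) Define

$$
z_i'=\begin{cases}
\zeta,&r_i\le R-W,\\[2pt]
\exp\!\big[\mathrm i\vartheta_i\,(r_i-R+W)/W\big]\,\zeta,&R-W<r_i\le R,\\[2pt]
y_i,&r_i>R .
\end{cases}
$$

For each $R$ and $\alpha$ this map is admissible, because every component of $\Lambda\setminus M$ lies in a single $\mathcal D$.

All energy terms supported in $\{r_i>R\}$ are unchanged. The new onsite energy vanishes on $\{r_i\le R\}$, and the new bond energy vanishes within $\{r_i\le R-W\}$. The latter set contains every site that enters $e(\mathcal C)$. Thus $h(z')-h(z)+e(\mathcal C)$ is at most the new energy of the following two classes of bonds.

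*Bonds with $r_i=R$ and $r_j=R+1$.* Here

$$
|z_i'-z_j'|^2\le2|\tilde\phi_i\zeta-y_i|^2+Ce_i .
$$

A given site has $r_i=R$ with probability at most $2/\ell$. By Eq. (C5) and the bound on wrong sites, the mean cost per block of $\partial\mathcal C$ is at most

$$
\frac C\ell\big(\kappa^2\ell^2+C_\kappa\kappa\ell\big)\le C\kappa^2\ell+C_\kappa .
$$

*Bonds with $R-W\le r_i,r_j\le R$.* Here

$$
|z_i'-z_j'|\le C\big(|\vartheta_i-\vartheta_j|+1/W\big).
$$

Let $\beta\in[0,\pi]$ be the angle between $\tilde\phi_i$ and $\tilde\phi_j$. The cut falls between them with probability $\beta/2\pi$. Averaging over $\alpha$ and using Eq. (C2) gives

$$
\overline{|\vartheta_i-\vartheta_j|^2}=\beta(2\pi-\beta)\le C\sqrt{e_i+e_j}\le C\big[W^{-2}+W^2(e_i+e_j)\big].
$$

A given bond belongs to this class with probability at most $2(W+1)/\ell$. The mean cost per block of $\partial\mathcal C$ is therefore at most

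$$
\frac{CW}\ell\Big(\frac{\ell^2}{W^2}+W^2\kappa\ell\Big)\le C\kappa^2\ell+C_\kappa .
$$

Take $\ell$ so large that $C_\kappa\le\kappa^2\ell$, and sum over $\partial\mathcal C$. This gives Eq. (C4). ∎

## Appendix D: Proof of Theorem 2

We choose $\kappa$ small, then $\ell$ large, and finally $N_0$ and $\tau_0$ so that $\theta\le\kappa^2/\ell$. None of these choices depends on $L\ge\ell$.

### 1. Mean cluster size

Apply Lemma 1 to each map of Lemma 2, and average over $R$ and $\alpha$. With Eq. (C3) this gives

$$
\mathbb E\,e(\mathcal C)\le C\kappa^2\ell\,\mathbb E(k+1)+C\theta\,\mathbb E\,e(\mathcal C).
$$

The last term can be absorbed on the left. Since $e(\mathcal C)\ge\kappa\ell k$, for small $\kappa$ we obtain

$$
\mathbb E\,k\le C\kappa,\qquad\mathbb E\,e(B_0)\le\mathbb E\,e(\mathcal C)\le C\kappa^2\ell .
$$

Let $\mathcal C_1,\mathcal C_2,\dots$ be the $*$-connected components of the bad blocks, and let $|\mathcal C_j|$ count their blocks. Summing over $B_0$ gives

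$$
\mathbb E\sum_j|\mathcal C_j|^2\le C\kappa L'^2,\qquad\mathbb E\,h\le\frac{C\kappa^2}\ell\,|\Lambda| .\tag{D1}
$$

### 2. Proof of (a)

We claim that all but at most $\sum_j|\mathcal C_j|^2$ blocks are good and have a common label $\sigma_*$. This is trivial if some $|\mathcal C_j|\ge L'$.

Otherwise, let $Q_j$ be the smallest rectangle of blocks containing $\mathcal C_j$. It has at most $|\mathcal C_j|^2$ blocks. It spans the array in neither direction, so its complement is side-connected.

Blocks outside $\bigcup_jQ_j$ are good. Suppose that two of them lie in different side-connected components of the good blocks. Apply (T2) to one of these components. It shows that the two blocks are separated by a $*$-connected set of bad blocks. That set lies in a single $Q_j$, which contradicts the connectedness of the complement of $Q_j$. The two blocks are therefore joined by a path of good blocks sharing sides, and have the same label. This proves the claim.

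Including the wrong sites of good blocks, the number of sites with $\sigma_i\neq\sigma_*$ is at most

$$
4\ell^2\sum_j|\mathcal C_j|^2+C\kappa^2|\Lambda| .
$$

By Eq. (D1) its mean is at most $C\kappa|\Lambda|$. Equation (C1) gives

$$
\mathrm{dist}(z_i,Z_{\sigma_*})^2\le\kappa^2+C_\kappa v(z_i)+C\,\mathbf 1[\sigma_i\ne\sigma_*].
$$

Using Eq. (D1) again and taking $\ell\ge C_\kappa$, we find

$$
\mathbb E\,\frac1{|\Lambda|}\sum_i\mathrm{dist}(z_i,Z_{\sigma_*})^2\le C\kappa .\tag{D2}
$$

This proves (a).

### 3. Proof of (b)

Let $\mathbf Y=|\Lambda|^{-1}\sum_i\boldsymbol\chi(z_i)$. The function $\boldsymbol\chi$ is quadratic and constant on each circle. Equation (D2) and the Cauchy–Schwarz inequality therefore give

$$
\mathbb E\,\big|\mathbf Y-\boldsymbol\chi(\gamma_{\sigma_*}\zeta)\big|\le C\sqrt\kappa .\tag{D3}
$$

The group $\Gamma$ changes only the signs of the components of $\boldsymbol\chi$. Hence $\mathbb E|Y_a|\ge|\chi_a(\zeta)|-C\sqrt\kappa$.

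For $i\ne j$ we have $\langle\hat\chi_{ai}\hat\chi_{aj}\rangle=N^2\,\mathbb E[\chi_a(z_i)\chi_a(z_j)]$, while $\langle\hat\chi_{ai}^2\rangle\ge0$. By Eqs. (C1) and (D1), $\sum_i\mathbb E|z_i|^4\le C|\Lambda|$. Therefore

$$
\langle\hat X_a^2\rangle\ge\mathbb E\,Y_a^2-\frac C{|\Lambda|}\ge\chi_a(\zeta)^2-C\sqrt\kappa-\frac C{|\Lambda|},
$$

which proves (b).

### 4. Proof of (c)

As in Ref. [16], we pass from long-range order to a spontaneous moment by means of a trial state. By Eq. (D2), some site $i_0$ has $\mathbb E\,\mathrm{dist}(z_{i_0},Z_{\sigma_*})^2\le C\kappa$. It follows that $\mathbb E|z_{i_0}|^2\le C$, and that $\sigma_{i_0}\ne\sigma_*$ has probability at most $C\kappa$.

Apply Lemma 1 with $M=\{i_0\}$ and $z_i'=\gamma_{\sigma_{i_0}}z_i$ for all $i$. Then $h(z')=h(z)$, so $F(\rho')\le F(\rho)+CN$. By Eq. (D3),

$$
\mathrm{Tr}\,\rho'\,\mathbf e\cdot\hat{\mathbf X}\ge|\boldsymbol\chi(\zeta)|-C\sqrt\kappa .
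$$

An equilibrium state $\rho_\lambda$ in the field minimises $F-\lambda N|\Lambda|\langle\mathbf e\cdot\hat{\mathbf X}\rangle$, and it satisfies $F(\rho_\lambda)\ge F(\rho)$. Comparing it with $\rho'$ gives

$$
\lambda N|\Lambda|\Big(\mathrm{Tr}\,\rho'\,\mathbf e\cdot\hat{\mathbf X}-\langle\mathbf e\cdot\hat{\mathbf X}\rangle_\lambda\Big)\le F(\rho')-F(\rho_\lambda)\le CN .
$$

This proves (c). Choosing $\kappa$ small and $L_0$ large in terms of $\delta$ completes the proof of Theorem 2. ∎

## References

[1] X. Li and W. V. Liu, Rep. Prog. Phys. **79**, 116401 (2016).

[2] A. Isacsson and S. M. Girvin, Phys. Rev. A **72**, 053604 (2005); W. V. Liu and C. Wu, Phys. Rev. A **74**, 013607 (2006).

[3] G. Wirth, M. Ölschläger, and A. Hemmerich, Nature Phys. **7**, 147 (2011); X.-Q. Wang *et al.*, Nature **596**, 227 (2021).

[4] Y. Zhai *et al.*, Phys. Rev. A **87**, 063638 (2013).

[5] F. Pinheiro, J.-P. Martikainen, and J. Larson, *Phases of d-orbital bosons in optical lattices*, arXiv:1501.03514.

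[6] F. Hébert, Z. Cai, V. G. Rousseau, C. Wu, R. T. Scalettar, and G. G. Batrouni, *Exotic phases of interacting p-band bosons*, arXiv:1304.0554.

[7] X. Li, A. Paramekanti, A. Hemmerich, and W. V. Liu, arXiv:1309.0523.

[8] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[9] M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[10] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[11] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[12] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936). For coarse-grained contours see E. Presutti, *Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics* (Springer, 2009).

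[13] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[14] Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. **141**, 475 (2013), arXiv:0711.1713. This extends results of Kesten, of Deuschel and Pisztora, and of Hammond.

[15] J. Dávila and R. Ignat, C. R. Math. Acad. Sci. Paris **337**, 159 (2003).

[16] T. Koma and H. Tasaki, Commun. Math. Phys. **158**, 191 (1993).
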